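\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{Continuous families of irreducible modules\\ of vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a simple, self-dual, strongly finitely generated vertex operator algebra of CFT type whose irreducible $C_1$-cofinite modules have $C_1$-cofinite contragredients. We prove that the continuous parameters of these modules behave like momenta of free bosons. They lie in a vector space modulo a finite group, they add under fusion in general position, and the conformal weight is quadratic in them. A family of maximal dimension with one-dimensional top levels and generically reduced asymptotic cone is normalized by a finite quotient of this vector space. For general families rationality fails: every hyperelliptic curve occurs, up to a rational factor.
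\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The irreducible modules of a non-rational vertex algebra often come in continuous families. By Zhu's theorem \cite{Z} these families are algebraic varieties, but the theorem does not say which varieties occur or how fusion acts on them.

A model example was worked out by Wang \cite{W}. The irreducible modules of the simple $\mathcal W_3$ algebra with $c=-2$ form the nodal cubic $w^2=\frac19t^2(8t+1)$. This curve is parametrized by the momentum $\alpha$ of a free boson, and the conformal weight is $\frac12\alpha(\alpha-1)$. Wang drew attention to the rationality of the curve and asked for the fusion rules. Adamovi\'c \cite{Ad} extended the classification to all singlet algebras. Their fusion rules were determined by Creutzig, McRae and Yang \cite{CMY}: generic momenta add, up to finitely many constant shifts. The same pattern underlies the standard module formalism of logarithmic conformal field theory \cite{CR}. In these examples the momentum is supplied by a free field realization.

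Here we derive the pattern from the axioms. The finiteness condition that we impose on modules is $C_1$-cofiniteness, which is Nahm's quasi-rationality \cite{N}. We assume no free field realization, semisimplicity or rigidity.

To describe the result, let $V$ be as in the abstract, and let $k\subset\C$ be a countable algebraically closed field over which $V$ is defined. Let $d$ be the largest dimension of a family of irreducible $C_1$-cofinite modules. We construct a quadratic form $Q$ on $k^d$ and a finite group $\Gamma$ preserving it. To every irreducible $C_1$-cofinite module $M$ we attach a momentum $\lambda_M\in\C^d$, defined up to $\Gamma$ and up to constant shifts in $k^d$. The momentum and the highest weight of $M$ are integral over each other, and the conformal weight is
$$h(M)=Q(\lambda_M)+(\text{a polynomial in $\lambda_M$ of degree}\le1\text{ over }k).$$
If $M,N$ are in general position and $L$ is an irreducible quotient of $M\boxtimes N$, then
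$$\lambda_L=\lambda_M+\lambda_N$$
for suitable representatives (Theorem \ref{main}).

It follows that a family of dimension $d$ and the space $\C^d$ have a common finite cover. Suppose the top levels are one-dimensional and the asymptotic cone of the family is generically reduced. We then show that its normalization is a finite quotient of $\C^d$ (Theorem \ref{rat}). So the rationality of Wang's curve is forced, and a smooth cubic could not have occurred. On the other hand, for each hyperelliptic curve $C$ we construct a $V$ with a family of maximal dimension birational to $C\times\C^3$ (Theorem \ref{hyp}).

The proof has three steps. First, associativity and commutativity of fusion turn highest weights into an abelian group configuration in the sense of Hrushovski, which produces a commutative algebraic group. Second, the bimodules of Frenkel and Zhu \cite{FZ} show that fusion with a fixed module preserves the leading terms of large highest weights. This forces the group to be a vector group. Third, the determinant argument of Vafa \cite{V} (see also \cite{AM}), which shows that conformal weights in rational theories are rational numbers, gives here a functional equation with quadratic solutions.

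Section 1 collects what we need on Zhu algebras and fusion, and Section 2 studies large highest weights. In Section 3 we construct flat coordinates on families of maximal dimension. Momenta are defined, and the main theorem is proved, in Section 4. Section 5 treats rational parametrizations and Section 6 the hyperelliptic examples.

\section{Zhu algebras and fusion products}

Throughout, $V=\bigoplus_{n\ge0}V_n$ is a simple vertex operator algebra with $V_0=\C\mathbf 1$ and $V\cong V'$, and $R_V=V/C_2(V)$ is a finitely generated algebra. Modules are grading-restricted generalized modules. A module $W$ is $C_1$-cofinite if the vectors $a_{(-1)}w$ with $\operatorname{wt}a>0$ span a subspace $C_1(W)$ of finite codimension. Let $\cS$ be the set of isomorphism classes of irreducible $C_1$-cofinite modules. We assume
\begin{equation}
M\in\cS\ \Longrightarrow\ M'\in\cS. \tag{H}
\end{equation}
This holds if each $M'$ is a twist of $M$ by an automorphism of $V$. It also holds if all irreducible modules are $C_1$-cofinite; see Lemma \ref{crit}.

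Fix a form of $V$ over a countable algebraically closed field $k\subset\C$, and let $\A$ be its Zhu algebra over $k$. It is filtered by conformal weight, and $\gr\A\otimes\C$ is a quotient of $R_V$. For an irreducible module $M$, write $M_0$ for its top level and $h(M)$ for its lowest weight. Let $k[M]\subset\C$ be the $k$-algebra generated by the traces of $\A$ on $M_0$. It is finitely generated, and $k[M']=k[M]$. The variety
$$\cZ(M)=\Spec\,(k[M]\otimes_k\C)$$
is the smallest subvariety defined over $k$, in the moduli space of semisimple modules of the Zhu algebra, that contains $M_0$. We call it the \emph{family} of $M$.

Given modules $M,\dots$ and vectors $x,\dots$, we write $\cl{M,\dots,x,\dots}$ for the algebraic closure in $\C$ of the field generated over $k$ by $k[M],\dots$ and the coordinates of $x,\dots$. A vector lies in a field if its coordinates do. Modules are \emph{independent} if their fields are algebraically independent over $k$. We often use that algebraically closed fields which are independent over an algebraically closed subfield $F$ intersect in $F$.

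The \emph{rank} of $M$ is $\dim\cZ(M)=\operatorname{trdeg}_k\cl M$. The image of $\A$ in $\operatorname{End}M_0$ is a prime affine PI algebra, so its Gelfand--Kirillov dimension equals this rank \cite[Ch.~13]{MR}. Hence the rank is at most $\dim R_V$.

\begin{definition}
Let $d$ be the largest rank of a module in $\cS$. Modules in $\cS$ of rank $d$ are called typical.
\end{definition}

An automorphism $\sigma\in\Aut(\C/k)$ twists a module $M$ into a module $M^\sigma$. For irreducible $M$ it conjugates the traces, so $M^\sigma\cong M$ if and only if $\sigma$ fixes $k[M]$. By twisting we can find a typical module independent of any given countable field.

\begin{theorem}[Huang \cite{H}; see also \cite{Mi}]
The $C_1$-cofinite modules form a braided monoidal category with unit $V$ and twist $e^{2\pi iL_0}$. The product $M\boxtimes N$ is universal for logarithmic intertwining operators out of $M\otimes N$.
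\end{theorem}

By universality, $\boxtimes$ preserves surjections. Also $(M\boxtimes N)^\sigma\cong M^\sigma\boxtimes N^\sigma$, since $\sigma$ can be applied to the coefficients and exponents of an intertwining operator. The usual symmetries of intertwining operators give $\Hom(W_1\boxtimes W_2,V)\cong\Hom(W_1,W_2')$.

We call a tuple $(M_1,\dots,M_n)$ in $\cS$ \emph{coupled} if $\Hom(M_1\boxtimes\dots\boxtimes M_n,V)\ne0$. This does not depend on the order. The triple $(M,N,L')$ is coupled exactly when $L$ is a quotient of $M\boxtimes N$.

\begin{lemma}\label{fus}
Let $M,N\in\cS$.
\begin{enumerate}
\item[1)] The set of $L\in\cS$ such that $(M,N,L)$ is coupled is finite and nonempty.
\item[2)] Every irreducible subquotient $L$ of $M\boxtimes N$ satisfies $\cl L\subset\cl{M,N}$.
\item[3)] If $(M_1,M_2,L')$ and $(L,M_3,M_4)$ are coupled, so is $(M_1,M_2,M_3,M_4)$.
\end{enumerate}
\end{lemma}

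\begin{proof}
1) The nonzero map $M'\boxtimes M\to V$ is onto. So $N$ is a quotient of $M'\boxtimes M\boxtimes N$, and $M\boxtimes N\neq0$. This module is generated by a finite sum $F$ of weight spaces. It therefore has an irreducible quotient. It maps onto the direct sum of any finite set of non-isomorphic irreducible quotients, so there are at most $\dim F$ of them. Now use (H).

2) The top level of a subquotient is a composition factor of a weight space under the zero modes. So there are only countably many $L$. They are permuted by $\Aut(\C/\cl{M,N})$, and an element with a countable orbit under this group lies in $\cl{M,N}$.

3) Tensor the surjection $M_1\boxtimes M_2\to L$ with $M_3\boxtimes M_4$.
\end{proof}

Let $(M_1,\dots,M_4)$ be coupled and $\{i,j,p,q\}=\{1,2,3,4\}$. A \emph{channel} for $(M_i,M_j)$ is an irreducible quotient $L$ of $M_i\boxtimes M_j$ with $\cl L\subset\cl{M_p,M_q}$.

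\begin{lemma}\label{vafa}
Every pair in a coupled quadruple has a channel. Moreover, there are $n\ge1$ and channels $L^{ij}_1,\dots,L^{ij}_n$ for $(M_i,M_j)$ such that
$$n\sum_{i=1}^4h(M_i)\equiv\sum_{r=1}^n\bigl(h(L^{12}_r)+h(L^{13}_r)+h(L^{23}_r)\bigr)\pmod{\mathbb Z}.$$
\end{lemma}

\begin{proof}
The space
$$H=\Hom(M_1\boxtimes M_2\boxtimes M_3,M_4')\cong\Hom(M_1\boxtimes M_2,(M_3\boxtimes M_4)')$$
has finite dimension $n\ge1$. The twist of $M_1\boxtimes M_2$ induces an operator $\theta_{12}$ on it. Take an eigenvector with eigenvalue $\zeta$, and let $L$ be an irreducible quotient of its image in $(M_3\boxtimes M_4)'$. Then $\zeta=e^{2\pi ih(L)}$, and $L'$ is a subquotient of $M_3\boxtimes M_4$. So $L$ is a channel. The other pairs are treated in the same way.

Put $\theta_j=e^{2\pi ih(M_j)}$. The balancing axiom gives $\theta_4=\theta_1\theta_2\theta_3\,m_{12}m_{13}m_{23}$ on $H$, where the double braiding $m_{ij}$ is conjugate to $\theta_{ij}\theta_i^{-1}\theta_j^{-1}$. Take determinants.
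\end{proof}

\section{Highest weights and valuations}

Let $\cO\supset k$ be a valuation ring of the field $\C$, with maximal ideal $\m$. For $0\neq\ep\in\cO$ put $\A_\ep=\sum_j\ep^j\cO\A_{\le j}$. An irreducible module $M$ is \emph{$\ep$-bounded} if $\A_\ep$ preserves a lattice in $M_0$, that is, a finitely generated $\cO$-submodule spanning $M_0$.

Choose generators of $\A$ coming from homogeneous strong generators of $V$. By Shirshov's theorem \cite[Ch.~13]{MR}, there is a finite set of words $a$ in them, depending on $\dim M_0$, such that $M$ is $\ep$-bounded as soon as all eigenvalues of the $\ep^{\operatorname{wt}a}a$ lie in $\cO$. This has two consequences.

First, $M$ is $1$-bounded if and only if $k[M]\subset\cO$. Second, if $M$ is not $1$-bounded, then it is $\ep$-bounded for some $\ep\in\m$ such that some $\ep^\Delta a$, with $a\in\A_{\le\Delta}$ and $\Delta>0$, has a unit eigenvalue. To see this, take $\ep=u^{-1/\Delta}$, where $u$ is an eigenvalue of one of these words, $\Delta$ is the weight of the word, and $u^{1/\Delta}$ has the least possible valuation.

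\begin{lemma}\label{lead}
Let $(N,M,L')$ be coupled and $\cl N\subset\cO$. Then $M$ is $\ep$-bounded if and only if $L$ is. If this holds and $\ep\in\m$, each element of $\A_\ep$ has the same set of eigenvalues modulo $\m$ on $M_0$ and on $L_0$.
\end{lemma}

\begin{proof}
The top level of $N$, and hence $N$ itself, is defined over $\cl N$. Let $N_{\le j}$ be the sum of the levels at most $j$ of such a form. A nonzero intertwining operator gives a nonzero map $o:N\to\Hom(M_0,L_0)$ such that, for $a$ of weight $\Delta$,
$$a\,o(v)=\sum_{i\ge0}\binom{\Delta}{i}o(a_{(i-1)}v),\qquad
o(v)\,a=\sum_{i\ge0}\binom{\Delta-1}{i}o(a_{(i-1)}v);$$
see \cite{FZ,L}. Both right sides equal $o(a_{(-1)}v)$ plus terms of lower level.

Put $P=\sum_j\ep^j\cO\,o(N_{\le j})$. It is an $\A_\ep$-bimodule, and $bp-pb\in\ep P$ for $b\in\A_\ep$ and $p\in P$. Since $N$ is $C_1$-cofinite, induction on the level gives $P=\A_\ep P_0=P_0\A_\ep$ for a finitely generated $\cO$-module $P_0$.

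Let $\Lambda\subset M_0$ be a stable lattice. Then $P\Lambda=P_0\Lambda$ is nonzero, finitely generated and stable. It spans $L_0$ by simplicity. If $\chi$ is the characteristic polynomial of $b\in\A_\ep$ on $M_0$, then $\chi(b)P\Lambda\subset\ep P\Lambda$. Hence $\chi(u)\in\ep\cO$ for every eigenvalue $u$ of $b$ on $L_0$. This proves one direction of both claims. For the other, transpose the argument and use $P=\A_\ep P_0$.
\end{proof}

We shall extend valuations as follows. Let $F_1,F_2$ be independent fields and $\nu$ a valuation of $F_1$ trivial on $k$. Set $\nu(\sum f_ie_i)=\min\nu(f_i)$ for $f_i\in F_1$ and $k$-linearly independent $e_i\in F_2$, and extend this valuation arbitrarily to $\C$. We call the result a \emph{Gauss extension} trivial on $F_2$.

\section{Flat coordinates of typical modules}

Theorem \ref{main} is trivial for $d=0$, so we assume $d\geq1$ in Sections 3 and 4. We use the abelian group configuration theorem for algebraically closed fields.

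\begin{theorem}[{Hrushovski; see \cite[Thm.~C.2]{BHM}, \cite[Thm.~4.6]{CPS}}]\label{conf}
Let $K_1,\dots,K_4\subset\C$ be algebraically closed fields of transcendence degree $d$ over $k$. Suppose that any three are independent and that the fourth is algebraic over them. Suppose that $\cl{K_i,K_j}\cap\cl{K_p,K_q}$ has transcendence degree $d$ whenever $\{i,j,p,q\}=\{1,2,3,4\}$. Then there are a connected commutative algebraic group $G$ of dimension $d$ over $k$ and $g_i\in G(\C)$ with $\sum g_i=0$ and $K_i=\cl{g_i}$.
\end{theorem}

The references allow an extension of the base independent of the $K_i$. The conclusion involves only finitely many new parameters and is a constructible condition on them. Since $k$ is algebraically closed, they can be specialized to $k$.

Call a coupled triple \emph{generic} if two of its members are typical and independent. By Lemma \ref{fus} 2), all three are then typical and pairwise independent. We write $h\doteq Q(x)$ if $h-Q(x)$ is a polynomial in $x$ over $k$ of degree at most one.

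\begin{proposition}\label{flat}
Let $(X,Y,Z')$ and $(Z,U,T)$ be coupled, with $X,Y,U$ typical and independent. There are $x,y,u\in\C^d$ such that
\begin{gather*}
\cl X=\cl x,\qquad \cl Y=\cl y,\qquad \cl U=\cl u,\\
\cl Z=\cl{x+y},\qquad \cl T=\cl{x+y+u}.
\end{gather*}
The ring $k[X]$ is integral over $k[x]$. There is a quadratic form $Q$ over $k$ with $h(X)\doteq Q(x)$ and $h(Y)\doteq Q(y)$.
\end{proposition}

\begin{proof}
The quadruple $(X,Y,U,T)$ is coupled. Any three of its members generate the same field, of transcendence degree $3d$. So each intersection in Theorem \ref{conf} has transcendence degree at most $2d+2d-3d=d$. It contains the field of a channel, which is typical. The theorem therefore gives a group $G$ and points $x,y,u\in G(\C)$ with the stated fields. The three intersections are $\cl{x+y}$, $\cl{x+u}$ and $\cl{y+u}$.

\emph{The group $G$ is affine.} Let $f\in k[X]$, and suppose that a coefficient of its minimal polynomial over $k(x)=k(G)$ has a pole along a prime divisor $D\subset G$. Extend $\operatorname{ord}_D$ to $\cl X$ so that $f$ has a pole, and take a Gauss extension trivial on $\cl Y$. Then $x+y$ specializes to a generic point of $D+y$, which is generic in $G$ over $k$. So the valuation is trivial on $\cl Z$. Thus $Z$ is $1$-bounded and $X$ is not, contrary to Lemma \ref{lead}.

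Hence $k[X]$ is integral over the ring of regular functions on $G$, and this ring has transcendence degree $d$. The largest affine quotient of $G$ therefore has dimension $d$. So $G$ is affine, and $G\cong\mathbb G_a^{r}\times\mathbb G_m^{d-r}$.

\emph{There is no torus factor.} Suppose $G=G_1\times\mathbb G_m$, and write $x=(x_1,s)$ and $y=(y_1,t)$. The ring $k[X]$ is integral over $k(x_1)[s^{\pm1}]$ and is not algebraic over $k(x_1)$. After inverting the coordinate of $\mathbb G_m$ if necessary, we can embed $\cl X$ in the Puiseux series in $s$ over $\cl{x_1}$ so that an element of $k[X]$ has a pole. Extend this to an embedding of $\cl{X,Y}$ in the Puiseux series over $\cl{x_1,y}$. The field $\cl Z$ lands in the Puiseux series in $st$ over $\cl{x_1+y_1}$.

Extend the $s$-adic valuation to $\C$. It is trivial on $\cl Y$. Choose $\ep$ for $X$ as at the beginning of Section 2. By Lemma \ref{lead}, some $a\in\A$ has eigenvalues on $X_0$ and $Z_0$ with the same leading term
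$$c\,s^{-m}=c'(st)^{-m},\qquad m>0,\quad 0\ne c\in\cl{x_1},\quad c'\in\cl{x_1+y_1}.$$
Then $t\in\cl{x_1,y_1}$, which is false. So $G=\mathbb G_a^d$, and $k[X]$ is integral over $k[x]$.

\emph{The weights are quadratic.} By Lemma \ref{vafa},
$$h(X)+h(Y)+h(U)+h(T)=F_1(x+y)+F_2(x+u)+F_3(y+u),$$
where the $F_i$ are algebraic functions over $k$. The terms on the left are algebraic functions of $x$, $y$, $u$ and $x+y+u$ respectively. Applying $\partial_{x_i}\partial_{y_j}\partial_{u_l}$ shows that $h(T)$ has a constant Hessian $B$. Applying $\partial_{x_i}\partial_{y_j}$ shows that $F_1$ has Hessian $B$, and likewise so do $F_2$ and $F_3$. Applying $\partial_{x_i}\partial_{x_j}$ now shows that $h(X)$ has Hessian $2B-B=B$. The same holds for $h(Y)$.
\end{proof}

Every generic triple $(X,Y,Z)$ thus has \emph{flat coordinates}: vectors $x,y,z$ generating the three fields, with $x+y+z=0$. By symmetry, the three weights have the same quadratic part in these coordinates.

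\begin{lemma}\label{uniq}
Flat coordinates of a generic triple are unique up to a common element of $GL_d(k)$ and shifts in $k^d$. The space $E_X=k+\sum kx_i$ depends only on $X$, and $E_{X'}=E_X$.
\end{lemma}

\begin{proof}
Let $\tilde x,\tilde y,\tilde z$ be another choice. Differentiating $\tilde x(x)+\tilde y(y)+\tilde z(-x-y)=0$ shows that the three Jacobian matrices agree. Their entries lie in $\cl x\cap\cl y=k$.

Next let $(X',U,T)$ be a generic triple with $U$ independent of $\cl{X,Y}$. Proposition \ref{flat}, applied to $(Y,Z,X)$ and $(X',U,T)$, shows that these triples define the same subspace of $\cl X$. Any two generic triples containing $X$ can be compared with one such triple.
\end{proof}

\begin{lemma}\label{disj}
Let $(X,Y,Z)$ be a generic triple with flat coordinates $x,y,z$.
\begin{enumerate}
\item[1)] Every automorphism of $\cl Z$ over $k(z)$ extends to an automorphism of $\C$ fixing $\cl X$ and $\cl Y$ pointwise.
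\item[2)] The vector $x$ is integral over $k[X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) It suffices to show that $\cl z$ meets the compositum of $\cl x$ and $\cl y$ in $k(z)$. Affine space is simply connected. By purity of the branch locus, a nontrivial finite extension of $k(z)$ ramifies along some divisor $D$. Its compositum with $k(x,y)$ then ramifies along $\{-x-y\in D\}$. This divisor dominates both the $x$-space and the $y$-space, so the compositum of $\cl x$ and $\cl y$ is unramified along it.

2) Take a valuation ring of $\cl X$ containing $k[X]$, and a Gauss extension $\cO$ trivial on $\cl Y$. By 1), every conjugate of $Z$ over $k(z)$ is coupled with $X$ and $Y$. By Lemma \ref{lead}, all these conjugates are $1$-bounded.

Let $p\in k[z]$ be a coefficient of the minimal polynomial of an element of $k[Z]$. Then $p(-x-y)\in\cO$. By the definition of the Gauss extension, all derivatives of $p$ take values in $\cO$ at $-x$. These derivatives generate a subalgebra $\mathcal D\subset k[z]$ which is stable under differentiation and has transcendence degree $d$.

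Let $W$ be the space of linear forms in $\mathcal D$. An element of least degree in $\mathcal D\setminus k[W]$ would have all its partial derivatives in $k[W]$. It would then be a linear form plus an element of $k[W]$, which is impossible. So $\mathcal D=k[W]=k[z]$, and $x\in\cO^d$. As the valuation ring was arbitrary, $x$ is integral over $k[X]$.
\end{proof}

\section{Momenta of irreducible modules}

We define the momentum of an arbitrary module in $\cS$ by letting it act on typical modules. Three lemmas prepare the theorem.

For typical $X$ put $T_X=E_X/k$. \emph{Coordinates} of $X$ are lifts $x\in E_X^d$ of bases of $T_X$. For an isomorphism $e:T_X\to T_Y$, we write $y=e(x)$ if this holds modulo $k^d$.

Let $X,Y$ be typical and independent. Each $B\in\cS$ with $(B,X,Y')$ coupled determines a unique isomorphism $\psi:T_X\to T_Y$ with $\cl B=\cl{\psi(x)-x}$. These isomorphisms form a finite nonempty set $\Psi(X,Y)$. They preserve the quadratic parts of the weights.

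An \emph{arrow} $N:X\to Y$ is a coupled triple $(N,X,Y')$ in which $X$ is typical and independent of $N$. Then $\cl{N,X}=\cl{N,Y}$, so $Y$ is also typical and independent of $N$.

\begin{lemma}\label{arrow}
For an arrow $N:X\to Y$ there is a unique isomorphism $e:T_X\to T_Y$ with $e(x)-x\in\cl N$. It preserves the quadratic parts of the weights, and $\cl N=\cl{e(x)-x}$. If $U$ is typical and independent of $\cl{N,X}$, then $\Psi(Y,U)\,e=\Psi(X,U)$.
\end{lemma}

\begin{proof}
Let $\psi\in\Psi(Y,U)$ come from $B$. The quadruple $(N,X,B,U')$ is coupled. A channel for $(X,U')$ gives $\psi_1\in\Psi(X,U)$ such that $u-x\in\cl{N,B}$, where $u=\psi_1(x)$. Put $y=\psi^{-1}(u)$. Then $\cl B=\cl{u-y}$, so $B$ is independent of $\cl{N,X}$ and
$$y-x\in\cl{N,B}\cap\cl{N,X}=\cl N.$$
Thus $e=\psi^{-1}\psi_1$ has the required property and preserves the quadratic parts. It is unique because $E_Y\cap\cl N=k$. Uniqueness gives $\Psi(Y,U)e\subset\Psi(X,U)$. Further, $\cl N\subset\cl{x,y-x}$ and $x$ is independent of $N$, so $\cl N=\cl{y-x}$.

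If $X,Y,U$ are independent and typical, there are arrows in both directions between $X$ and $Y$. Hence $|\Psi(X,U)|=|\Psi(Y,U)|$. By comparing with a third module, we see that $m(U)=|\Psi(X,U)|$ is the same for all typical $X$ independent of $U$. So the inclusion above is always an equality.
\end{proof}

Fix a typical module $X^0$ with coordinates $x^0$, and define $Q$ by $h(X^0)\doteq Q(x^0)$. A \emph{path} is a sequence of arrows, each traversed in either direction. Any two typical modules are joined by a path through a module independent of both. Let $\Gamma\subset GL(T_{X^0})=GL_d(k)$ be the group of maps obtained from closed paths. It preserves $Q$.

\begin{lemma}
The group $\Gamma$ is finite.
\end{lemma}

\begin{proof}
Given finitely many closed paths, choose a conjugate $U$ of $X^0$ independent of all modules in them. By Lemma \ref{arrow}, the subgroup they generate acts freely on $\Psi(X^0,U)$. Its order is at most $m(U)$, which equals $m(X^0)$ because the construction commutes with $\Aut(\C/k)$.
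\end{proof}

Call coordinates of a typical module \emph{admissible} if they are obtained from $x^0$ along a path. They form one orbit of $\Gamma\ltimes k^d$ and satisfy $h(X)\doteq Q(x)$.

\begin{definition}
A momentum of $N\in\cS$ is a vector $e(x)-x$, where $N:X\to Y$ is an arrow and $x$ is admissible. The set of momenta of $N$ is denoted by $\mu(N)$.
\end{definition}

If $B$ is typical, an arrow $B:X\to Y$ is also an arrow $X:B\to Y$. It follows that the momenta of $B$ are its admissible coordinates.

\begin{lemma}\label{orbit}
The set $\mu(N)$ is one orbit of $\Gamma\ltimes k^d$, and $\mu(N')=-\mu(N)$.
\end{lemma}

\begin{proof}
Take arrows $N:X\to X_1$ and $N':Y\to Y_1$ with $Y$ independent of $\cl{N,X}$, and let $\lambda=x_1-x$ be a momentum given by the first. The quadruple $(X,X_1',Y,Y_1')$ is coupled. A channel for $(X,Y)$ shows that $x+y\in\cl{X_1,Y_1}$ for some admissible $y$. Let $\lambda'=y_1-y$ be the corresponding momentum of $N'$. Then
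$$\lambda+\lambda'=x_1+y_1-(x+y)\in\cl{X_1,Y_1}\cap\cl N=k.$$
The momenta given by one arrow form one orbit. Any two arrows for $N$ can be compared with the same arrow for $N'$, so both claims follow.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $V$ be a simple, self-dual, strongly finitely generated vertex operator algebra of CFT type satisfying (H), defined over a countable algebraically closed field $k$. There are a quadratic form $Q$ on $k^d$, a finite group $\Gamma\subset GL_d(k)$ preserving $Q$, and for each $M\in\cS$ an orbit $\mu(M)\subset\C^d$ of $\Gamma\ltimes k^d$, with the following properties.
\begin{enumerate}
\item[1)] For $\lambda\in\mu(M)$, the rings $k[M]$ and $k[\lambda]$ have the same integral closure in $\C$.
\item[2)] For $\lambda\in\mu(M)$ we have $h(M)\doteq Q(\lambda)$.
\item[3)] $\mu(M')=-\mu(M)$.
\item[4)] If $M,N\in\cS$ and $L$ is an irreducible quotient of $M\boxtimes N$, there are momenta with $\lambda_L-\lambda_M-\lambda_N\in\cl M\cap\cl N$. In particular, if $M$ and $N$ are independent, then
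$$\mu(L)\subset\mu(M)+\mu(N).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part 3) is in Lemma \ref{orbit}. For typical modules, 1) and 2) follow from Proposition \ref{flat} and Lemma \ref{disj}. For general $M$, take an arrow $M:X\to Y$ with $y=x+\lambda$.

1) Take a valuation of $\cl M$ trivial on $k$, and a Gauss extension $\cO$ trivial on $\cl X$. By Lemma \ref{lead}, $k[M]\subset\cO$ if and only if $k[Y]\subset\cO$. By the typical case this is equivalent to $y\in\cO^d$, and hence to $\lambda\in\cO^d$.

2) Choose a typical $U$ independent of $\cl{M,X}$ and a coupled triple $(Y,U,T)$. For a suitable admissible $u$, the vector $x+u+\lambda$ is admissible for $T'$. Consider the coupled quadruple $(M,X,U,T)$.

A channel for $(M,X)$ has admissible coordinates $x+\lambda_1\in\cl{U,T}$ with $\lambda_1\in\cl M$. Then $\lambda_1-\lambda\in\cl{U,T}\cap\cl M=k$, so $x+\lambda$ is admissible for this channel. In the same way $u+\lambda$ is admissible for each channel for $(M,U)$. A channel for $(X,U)$ has admissible coordinates $x+u_1\in\cl{M,T}$ with $u_1\in\cl U$, and $u_1-u\in\cl{M,T}\cap\cl U=k$.

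By Lemma \ref{vafa}, up to a polynomial in $x,u,\lambda$ of degree at most one, $h(M)$ equals
$$Q(x+\lambda)+Q(u+\lambda)+Q(x+u)-Q(x)-Q(u)-Q(x+u+\lambda)=Q(\lambda).$$
That polynomial does not involve $x$ or $u$, because $h(M)\in\cl\lambda$.

4) Take an arrow $L:X\to Y$ with $X$ independent of $\cl{M,N}$, and put $\lambda_L=y-x$. The quadruple $(M,N,X,Y')$ is coupled. A channel for $(N,X)$ gives $\lambda_N\in\mu(N)$ with $x+\lambda_N\in\cl{M,Y}$. Since $Y$ is independent of $\cl{M,N}$,
$$\lambda_L-\lambda_N\in\cl{M,Y}\cap\cl{M,N}=\cl M.$$
A channel for $(M,X)$ similarly gives $\lambda_M\in\mu(M)$ with $\lambda_L-\lambda_M\in\cl N$. Hence $\lambda_L-\lambda_M-\lambda_N$ lies in both $\cl M$ and $\cl N$.
\end{proof}

\begin{remark}
By 1), only countably many modules share a given momentum. For typical $X$, the spectrum of the ring generated by $k[X]$ and $x$ is finite and surjective over both the family of $X$ and affine $d$-space.
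\end{remark}

\section{Rational parametrization of families}

Suppose that $X$ is typical and $\dim X_0=1$. The second condition is automatic when the Zhu algebra is commutative. Then $k[X]$ is a quotient of $\A$ and inherits its filtration. The spectrum of $\gr k[X]$ is the asymptotic cone of $\cZ(X)$.

\begin{theorem}\label{rat}
Let $X$ be typical with $\dim X_0=1$, and suppose that $\gr k[X]$ is reduced at one of its minimal primes. Then the highest weight of $X$ is a polynomial in its momentum, and the normalization of $\cZ(X)$ is $\C^d/G$ for a finite linear group $G$.
\end{theorem}

\begin{proof}
Let $x\in\mu(X)$, and let $k(X)$ be the fraction field of $k[X]$. The group $\Aut(\C/k(X))$ fixes the class of $X$, so it preserves $E_X$. It acts on $k[x]$ through a finite group $G$ of affine maps. After a shift of $x$ we may assume that $G$ is linear. Put $F=k(x)^G=k(x)\cap k(X)$. By Theorem \ref{main} 1), it suffices to prove $k(X)=F$.

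Choose $\ep$ transcendental over $\cl X$, and form the Rees ring $\mathcal R=\sum_j\ep^jk[X]_{\le j}$. It is a Noetherian domain with $\mathcal R/\ep\mathcal R=\gr k[X]$. By assumption, some localization $\mathcal R_{\mathfrak p}$ is a discrete valuation ring of $k(X)(\ep)$ with uniformizer $\ep$. Take a generic triple $(Y,X,Z')$ with $Y$ independent of $\cl{X,\ep}$. Extend $\mathcal R_{\mathfrak p}$ to a valuation ring $\cO$ of $\C$ containing $\cl Y$. Then $X$ is $\ep$-bounded.

Let $\sigma$ be an $F$-embedding of $k(X)$ in $\C$. Since $k(x)/F$ is Galois, $k(x)$ and $k(X)$ are linearly disjoint over $F$. So $\sigma$ extends to an automorphism of $\cl X$ over $k(x)$. By Lemma \ref{disj} 1), the triple $(Y,X^\sigma,Z')$ is coupled. Let $\sigma$ act on $k(X)(\ep)$ by fixing $\ep$. Lemma \ref{lead}, applied to both triples, gives
$$\sigma(r)\equiv r\pmod{\m}\qquad\text{for all }r\in\mathcal R.$$

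All $F(\ep)$-embeddings of $k(X)(\ep)$ therefore induce the valuation ring $\mathcal R_{\mathfrak p}$. So this is the only extension of its restriction to $F(\ep)$. The ramification index is one, because $\ep\in F(\ep)$. The residue degree is one, because the average of the $\sigma(r)$ lies in $F(\ep)$ and has the same residue as $r$. For a separable extension of a discretely valued field the degree is $\sum e_if_i$. Hence $k(X)=F$.
\end{proof}

The reducedness assumption holds if $R_V$ is generically reduced of dimension $d$, since $\gr k[X]\otimes\C$ is a $d$-dimensional quotient of $R_V$. Condition (H) can often be read off from $R_V$ as well. The next lemma does not assume (H).

\begin{lemma}\label{crit}
All irreducible $V$-modules are $C_1$-cofinite in each of the following cases:
\begin{enumerate}
\item[a)] $R_V$ is finite over the subalgebra generated by $V_1$;
\item[b)] $\Spec R_V$ is a curve, and $\C^*$ acts freely on it outside the origin.
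\end{enumerate}
\end{lemma}

\begin{proof}
Choose strong generators $a^i$ of weights $\Delta_i>0$, with fields $\sum_m a^i_mz^{-m-\Delta_i}$. Filter an irreducible module $M$ by giving $M_0$ degree zero and every mode of $a^i$ degree $\Delta_i$. The modes of a vector of weight $\Delta$ have degree at most $\Delta$, and at most $\Delta-1$ if the vector lies in $C_2(V)$.

Thus $\gr M$ is generated by $M_0$ over the commuting symbols $a^i_{-m}$, $m\ge1$. The series $p_i(z)=\sum_{m\ge1}a^i_{-m}z^m$ satisfy the relations of $R_V$ on $\gr M$. The modes with $m\ge\Delta_i$ map $M$ into $C_1(M)$. So $\gr(M/C_1(M))$ is a quotient of a finite module over the scheme of polynomial maps $p:\C\to\Spec R_V$ with $p(0)=0$ and $\deg p_i<\Delta_i$. It suffices to show that every such map is zero.

In case a), the coordinates of weight one vanish, and this forces $p=0$. In case b), each component is normalized by a map $\alpha\mapsto(c_i\alpha^{\Delta_i})$. A nonzero $p$ would lift to a nonconstant polynomial $\alpha(z)$, which violates the degree bounds.
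\end{proof}

\begin{corollary}
Let $V$ be simple, self-dual, strongly finitely generated and of CFT type. Suppose that $\Spec R_V$ is a generically reduced curve on which $\C^*$ acts freely outside the origin. Then every irreducible curve in the moduli space of irreducible modules with one-dimensional top level is normalized by the affine line. The conformal weight has degree at most two on this line.
\end{corollary}

\begin{proof}
Lemma \ref{crit} gives (H). Since $\dim R_V=1$, such a curve is a component of the spectrum of the abelianized Zhu algebra, so it is defined over $k$. Its generic point is typical, and Theorems \ref{main} and \ref{rat} apply.
\end{proof}

For the algebra of \cite{W}, the singular vector of weight six shows that $\Spec R_V$ is the cuspidal cubic $w^2=\frac89t^3$. So the corollary applies, and the momentum is Wang's parameter $\alpha$.

\section{Hyperelliptic families of irreducible modules}

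We finally show that the conclusion of Theorem \ref{rat} fails for general typical modules.

\begin{theorem}\label{hyp}
Let $C$ be the curve $s^2=\prod_{i=1}^{n}(t-e_i)$, where $n=2g+2$ and the $e_i$ are distinct. There is a vertex operator algebra $V$ satisfying the assumptions of Theorem \ref{main}, with $d=4$, and a typical module whose family is birational to $C\times\C^3$. For $g\ge1$ this family is not unirational.
\end{theorem}

\begin{proof}
Let $\mathfrak g$ have even basis $p_1,p_2,q_1,q_2$ and odd basis $\xi_i,\eta_i$, $1\le i\le n$. Its nonzero brackets are
$$[\xi_i,\xi_i]=p_1-e_ip_2,\qquad[q_1,\xi_i]=\eta_i,\qquad[q_2,\xi_i]=-e_i\eta_i.$$
This is a two-step nilpotent Lie superalgebra. The supersymmetric form with nonzero pairings $(p_j,q_j)=(\eta_i,\xi_i)=1$ is invariant and nondegenerate. Let $U$ be the universal affine vertex superalgebra of $\mathfrak g$ at level one, with its Sugawara conformal vector. Let $V$ be the even part of $U$.

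Since $p_j$ and $\eta_i$ are central in $\mathfrak g$, their positive modes act on PBW monomials as derivatives in the negative modes of $q_j$ and $\xi_i$. They reduce any nonzero vector to a nonzero polynomial in the modes of $p_j$ and $\eta_i$. The positive modes of $q_j$ and $\xi_i$ then reduce it to a nonzero multiple of $\mathbf 1$. So $U$ is simple, and hence so is $V$. Since $V_0=\C\mathbf 1$ and $L_1V_1=0$, the algebra $V$ is self-dual.

Multiply the bracket of $\mathfrak g$ by a parameter $\tau$. The PBW basis gives a polynomial family $V^\tau$ on a fixed graded space. For $\tau\ne0$ we have $V^\tau\cong V$: multiply $q_j,\xi_i$ by $\tau^{-1/3}$ and $p_j,\eta_i$ by $\tau^{1/3}$. The algebra $V^0$ is the tensor product of a Heisenberg algebra of rank four and the even part of the symplectic fermions, which is $C_2$-cofinite \cite{Ab}. Hence $R_{V^0}/(V_1)$ is finite-dimensional. By semicontinuity in each weight, so is $R_V/(V_1)$. Thus $V$ is strongly finitely generated, $\dim R_V\le4$, and (H) holds by Lemma \ref{crit} a).

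Let $p_j,q_j$ act by scalars $\pi_j,\kappa_j$ that are algebraically independent over $k$, and let $\eta_i$ act by zero. The $\xi_i$ then generate a nondegenerate Clifford algebra. Its spinor module is the top level of a $U$-module. The Zhu algebra of $V$ acts on it through the whole even Clifford algebra. So a half-spin module is the top level of an irreducible $V$-module $X$.

The element $\xi_1\cdots\xi_n$ acts on $X_0$ by a scalar $w$ with
$$w^2=\pm2^{-n}\prod_{i=1}^n(\pi_1-e_i\pi_2).$$
Every other nonempty even product of distinct $\xi_i$ has trace zero, because it anticommutes with some $\xi_i\xi_j$. Hence $k[X]=k[\pi_1,\pi_2,\kappa_1,\kappa_2,w]$. So $d=4$ and $X$ is typical. The functions $\pi_1/\pi_2$ and $w/\pi_2^{g+1}$ generate the function field of $C$, and $\pi_2,\kappa_1,\kappa_2$ are free parameters over it.
\end{proof}

Our arguments leave the following questions open.
\begin{enumerate}
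\item[1)] For $d=1$, is the family of a typical module always a rational curve, without the assumptions of Theorem \ref{rat}?
\item[2)] Does $\mu(L)\subset\mu(M)+\mu(N)$ hold when $M$ and $N$ are dependent?
\item[3)] Is there a version of Theorem \ref{main} for modules that are not $C_1$-cofinite, such as generic Verma modules of $\mathcal W$-algebras?
\end{enumerate}

\end{document}
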